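\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter
\def\@cite#1#2{\/${}^{\hbox{\scriptsize #1\if@tempswa ,#2\fi})}$}
\makeatother

\begin{document}

\begin{center}
{\large THERMAL SIGNATURE OF SUPERSYMMETRIC Q-BALLS\\ IN NEUTRON STARS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\begin{center}
ABSTRACT\\
\parbox[t]{13cm}{A baryonic Q-ball trapped in a neutron star keeps
turning neutrons into heat after its own growth has stopped. We derive a
lower limit on this heat which includes the back reaction on the
surrounding matter. The temperature of PSR J2144$-$3933 then implies that
dark matter Q-balls with a SUSY breaking scale $M_s\lesssim 6$~TeV must
stop growing at a radius below $5\times10^{-7}$~cm, or a charge below
$2\times10^{42}(M_s/1\,{\rm TeV})^4$. This is fourteen orders of magnitude
below the published limit from the survival of neutron stars.}
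\end{center}

\newpage
\paragraph{1.~Q-balls and their maximum size.}
A charged scalar field whose potential flattens at large field values
forms stable lumps, Q-balls\cite{Coleman}. In models with gauge mediated
supersymmetry breaking this field is a squark flat direction and the
charge $Q$ is the baryon number\cite{DKS}. Relic Q-balls may then be the
dark matter\cite{KS}. If the potential levels off at $M_s^4$, their mass
and radius are
\begin{equation}
M_Q=\frac{4\pi\sqrt2}{3}M_sQ^{3/4},\qquad R=\frac{Q^{1/4}}{\sqrt2\,M_s}.
\label{MR}
\end{equation}
We consider Q-balls whose energy per baryon, $\omega=dM_Q/dQ$, is far
below the nucleon mass $m$. They absorb nucleons\cite{KKST},
\begin{equation}
(Q)+N\to(Q+1)+\mbox{pions}.
\label{reaction}
\end{equation}
We denote by $\eta$ the probability that a neutron hitting the surface is
destroyed.

A Q-ball captured by a neutron star grows at the expense of the star. In
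refs.\cite{KSTT,T} the growth was described by $dQ/dt=\alpha Q^{1/2}$, and
$\alpha$ was limited by requiring a stellar lifetime $t_s>0.1$~Gyr. It was
argued later that $\eta$ is of order one\cite{KLS1} (see ref.\cite{KKW}
for a recent discussion). It was also found\cite{KLS2} that when the flat
direction is lifted by terms which conserve baryon number, the Q-ball
becomes a thin-wall one, with constant $\omega\lesssim10$~MeV and
\begin{equation}
Q=\frac{8\pi}{3}\,\frac{M_s^4R^3}{\omega},
\label{thin}
\end{equation}
and destroys the star quickly.

These bounds are avoided if the growth stops at some radius $R_{\max}$ and
charge $Q_{\max}$. Operators which violate baryon number have this
effect\cite{KLS2,CK,KN}. A gravity mediated mass term with one-loop
coefficient $K<0$ also limits the radius, to $2|K|^{-1/2}/m_{3/2}$. The
best limits on the final size known to us are those of Kawasaki and
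Nakatsuka (eqs.~(23) and (24) of ref.\cite{KN}, where $M_s$ is called
$\zeta M_F$),
\begin{equation}
Q_{\max}<2\times10^{56}\left(\frac{M_s}{1\,{\rm TeV}}\right)^4,\qquad
m_{3/2}>0.1\,{\rm eV}\left(\frac{0.03}{|K|}\right)^{1/2}.
\label{old}
\end{equation}
They require the star to survive for 0.1~Gyr. For 10~Gyr the coefficients
would be $2\times10^{52}$ and 1~eV. Other constraints arise if Q-balls
multiply by fission\cite{Shoemaker}, or are born large enough to ignite
white dwarfs\cite{Graham}. We assume neither.

Here we replace the survival of the star by its temperature. The idea goes
back to the limits on monopoles which catalyze nucleon decay\cite{mono},
and PSR J2144$-$3933 has been used in this way for monopoles and other
particles\cite{MPR,Kumar}. The heating of white dwarfs by Q-balls was
mentioned in ref.\cite{KLS2} and judged too weak when baryon number is
violated.

The monopole argument cannot simply be copied. A grown Q-ball is much
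larger than the mean free paths in nuclear matter, so it heats its
surroundings, changes their composition, and may cut off its own supply of
neutrons. The pion cloud model\cite{KLS2} behind eq.~(\ref{old}) does not
settle this question, because it lets photons and electrons leave freely.
We therefore first bound the transport coefficients of the heated matter,
and then use them to bound the absorption rate from below.

\paragraph{2.~Transport in warm nuclear matter.}
We take the center of the star to consist of neutrons, protons, electrons
and muons, with parameters typical of a $1.4M_\odot$ star,
\begin{equation}
n=n_n+n_p=0.4\,{\rm fm}^{-3},\quad \mu_n=1.1\,{\rm GeV},\quad
\mu_n-\mu_p=4E_{\rm sym}\Big(1-\frac{2n_p}{n}\Big),
\label{eos}
\end{equation}
and $E_{\rm sym}=55$~MeV. Electrons and muons have a common chemical
potential $\mu_e$. Neutrality gives $n_p=y\mu_e^3/3\pi^2$, where $y=1+v^3$
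and $v$ is the Fermi velocity of the muons. In beta equilibrium
$\mu_e=178$~MeV. We need the transport coefficients in the range
\begin{equation}
T\le T_1=25\,{\rm MeV},\qquad 125\,{\rm MeV}\le\mu_e\le260\,{\rm MeV}.
\label{range}
\end{equation}
In this range $n_p\le0.136$~fm$^{-3}$ and $n_n\ge0.264$~fm$^{-3}$.

Consider first the thermal conductivity $\kappa$. The known expressions for
neutron star cores\cite{HP,SY} assume that the energy transfer is small
compared with the momentum transfer times the proton velocity. This fails
at temperatures of a few MeV, and we do not assume it. We keep the other
standard approximations: one-photon exchange screened in the random phase
approximation, and leading order in the scattering angle and in $T/\mu_e$.

Let $\delta f=f(1-f)\chi$ be any deviation from equilibrium which carries
no particle current. The variational principle of kinetic
theory\cite{Ziman} states that
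\begin{equation}
\kappa\ge\frac{J^2}{T^2\dot s},
\label{var}
\end{equation}
where $J$ is the heat current of $\delta f$, and $\dot s$ is one half of
the squared change of the total $\chi$, summed over collisions per unit
volume and time. We take $\chi=\xi\cos\theta$ for electrons, where
$\xi=p-\mu_e$ and $\theta$ is measured from the temperature gradient, and
$\chi=0$ for all other particles. Then $J=\mu_e^2T^3/9$.

An electron gives up energy $\epsilon$ and transverse momentum $k$ at the
rate
\[
d\Gamma=2\alpha_{\rm em}\,k\,dk\,\frac{d\epsilon}{2\pi}\,
\rho\,[1+N(\epsilon)],\qquad \rho=2\,{\rm Im}\,G,
\]
\[
G=\frac{k^2/q^2}{k^2+\Pi_t}-\frac{1}{q^2+\Pi_l},\qquad q^2=k^2+\epsilon^2 .
\]
Here $N$ is the Bose function, $\Pi_{t,l}$ are the retarded polarization
functions, and $\rho/\epsilon\ge0$. By causality $G$ is analytic in the
upper half of the $\epsilon$ plane at fixed $k$. At $\epsilon=0$ one has
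$\Pi_t=0$ and $\Pi_l=q_D^2$, the squared Debye mass. At large $\epsilon$
one has $\Pi_l/q^2\to0$ and $\Pi_t\to m_\gamma^2$, so that
$\epsilon^2G\to-m_\gamma^2/(k^2+m_\gamma^2)$. In these two limits the
dispersion relation for $G$ gives
\begin{equation}
\int\frac{d\epsilon}{2\pi}\frac{\rho}{\epsilon}
=\frac{q_D^2}{k^2(k^2+q_D^2)},\qquad
\int\frac{d\epsilon}{2\pi}\,\epsilon\rho
=\frac{m_\gamma^2}{k^2+m_\gamma^2}.
\label{sum}
\end{equation}
These sum rules are known from the theory of the quark-gluon
plasma\cite{AGZ}.

Averaged over directions, the squared change of $\chi$ of one electron is
$(\epsilon^2+\xi\xi'k^2/\mu_e^2)/3$, where $\xi'=\xi-\epsilon$. One has
$\int d\xi\,f(\xi)[1-f(\xi')]=\epsilon N(\epsilon)$, and the mean of
$\xi\xi'$ with this weight is $\pi^2T^2/3-\epsilon^2/6\le\pi^2T^2/3$. When
two electrons collide, $\chi$ changes for both. By
$(a+b)^2\le2a^2+2b^2$ the cross term at most doubles their contribution,
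and we apply this factor of 2 to all collisions. Using the density of
states $\mu_e^2/\pi^2$ and the inequality $\epsilon^2N(1+N)\le T^2$, we get
\[
\dot s\le\frac{2\alpha_{\rm em}\mu_e^2T^2}{3\pi^2}\,I,\qquad
I=\int_0^{2\mu_e}k\,dk\int\frac{d\epsilon}{2\pi}\frac{\rho}{\epsilon}
\left(\epsilon^2+\frac{\pi^2T^2k^2}{3\mu_e^2}\right).
\]
Only the integrals (\ref{sum}) appear here, and
\begin{equation}
I=\frac{m_\gamma^2}{2}\ln\Big(1+\frac{4\mu_e^2}{m_\gamma^2}\Big)
+\frac{\pi^2T^2q_D^2}{6\mu_e^2}\ln\Big(1+\frac{4\mu_e^2}{q_D^2}\Big).
\label{I}
\end{equation}

This expression increases with both masses. They are given by sums over
the charged species,
$m_\gamma^2=4\pi\alpha_{\rm em}\sum n_i\langle1/E_i\rangle$ and
$q_D^2=4\pi\alpha_{\rm em}\sum\partial n_i/\partial\mu_i$. Since no muon
in the Fermi sea is faster than $v$, and
$\partial n_p/\partial\mu_p\le n_p/T$,
\[
m_\gamma^2\le\frac{2\alpha_{\rm em}}{\pi}\mu_e^2\,y
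\Big(1+\frac{2\mu_e}{3m^*}\Big),\qquad
q_D^2\le\frac{4\alpha_{\rm em}}{\pi}\mu_e^2\Big(1+v+\frac{y\mu_e}{3T}\Big).
\]
For the proton effective mass we take the unfavorably low value
$m^*=600$~MeV. The resulting bound on $I/\mu_e^2$ grows with $T$. At
$T=T_1$ it rises slowly with $\mu_e$, and equals 0.030, 0.033 and 0.036 at
$\mu_e=125$, 180 and 260~MeV. Thus, in the whole range (\ref{range}),
eq.~(\ref{var}) gives
\begin{equation}
\kappa\ge\frac{\pi^2\mu_e^2T^2}{54\alpha_{\rm em}I}\ge c_\kappa T^2,
\qquad c_\kappa\simeq700 .
\label{kappa}
\end{equation}
For comparison, the electron conductivity of cold matter\cite{SY} is
$\pi^2\mu_e^2/54\zeta(3)\alpha_{\rm em}=6.6\times10^5$~MeV$^2$, which
exceeds $c_\kappa T^2$ even at $T=T_1$.

The second coefficient is the friction between neutrons and
protons\cite{GR}. A relative velocity $u$ produces a force $\gamma u$ per
unit volume, where $\gamma$ is the squared momentum transfer $q^2$, summed
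over collisions per unit volume and time and divided by $6T$. We describe
the collisions by an isotropic cross section $\sigma=60$~mb, the free value
at the typical laboratory energy of 130~MeV. Here it is unfavorable to use
the bare mass $m$, and we do so. Then
\[
\gamma=\frac{1}{3T}\int_0^\infty\! d\epsilon\int\!\frac{d^3q}{(2\pi)^2}\,
\frac{4\pi\sigma}{m^2}\,q^2\,e^{-\epsilon/T}S_nS_p,
\]
\[
S_i=\frac{m^2(1+N)}{2\pi^2q}\int dE\,[f_i(E)-f_i(E+\epsilon)].
\]
The integral over the kinetic energy $E=p^2/2m$ is restricted by
$p'-p\le q\le p'+p$, where $p'^2=p^2+2m\epsilon$. For neutrons we bound
this integral by $\epsilon$. For protons we integrate over $q$ first, which
leaves
\[
\int dE\,[f_p(E)-f_p(E+\epsilon)]\Big(\frac83p^3+4m\epsilon p\Big)
\le(8+4)\,m\epsilon\int dE\,p\,f_p=12\pi^2n_p\epsilon .
\]
In the first term we shifted $E$ and used the convexity of $p^3(E)$. In the
second we dropped $f_p(E+\epsilon)$. Since
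$\int_0^\infty\epsilon^2N(1+N)\,d\epsilon=\pi^2T^3/3$, we find, for any
degree of degeneracy,
\begin{equation}
\gamma\le\frac43\,\sigma m^2T^2n_p .
\label{gamma}
\end{equation}

\paragraph{3.~Absorption of neutrons by a Q-ball.}
Consider a stationary, spherically symmetric flow onto a Q-ball at the
center of the star. The hadrons produced at the surface are reabsorbed
within nuclear distances. The reaction (\ref{reaction}) removes no leptons,
and the electric charge of the Q-ball is stationary. Hence there is no net
flux of electrons, muons or protons, and only the neutrons flow. Each
absorbed neutron releases the energy $\mu_n$. If $L$ is the heating power,
the neutrons move inward with the velocity $u=L/4\pi r^2n_n\mu_n$. We will
need only
\[
L\le L_*=3\times10^{27}\ {\rm erg/s}.
\]

The flow is very subsonic, so the pressure is uniform. Nuclear matter is
stiff, and we keep $n$ fixed. We neglect for the moment the emission of
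neutrinos, and also thermal expansion and thermal diffusion, which shift
the chemical potentials by amounts of order $T$. The mean free path for
heat conduction\cite{SY} is $4\times10^{-9}$~cm at $T=1$~MeV and is shorter
in hotter matter. The heated region can therefore be treated as a fluid for
$R\gtrsim5\times10^{-8}$~cm.

Heat is conducted outward, $4\pi r^2\kappa\,dT/dr=-L$. We integrate this
equation inward from the cold bulk of the star. As long as the matter stays
in the range (\ref{range}), eq.~(\ref{kappa}) gives
\begin{equation}
T\le T_1\Big(\frac{r_L}{r}\Big)^{1/3},\qquad r_L=\frac{L}{4\pi\Theta},
\label{T}
\end{equation}
where
\[
\Theta=\frac13c_\kappa T_1^3=3.6\times10^6\,{\rm MeV}^3
=4.5\times10^{32}\,{\rm erg\,cm^{-1}s^{-1}} .
\]
Pairing and magnetic fields matter only at temperatures which contribute
negligibly to $\Theta$.

The neutrons also drag the charged particles inward. These cannot be
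absorbed, and they form a cushion which might shield the Q-ball. The
balance of forces reads
\[
n_n\frac{d\mu_n}{dr}=\gamma u,\qquad
n_p\frac{d(\mu_p+\mu_e)}{dr}=-\gamma u,
\]
where the electric field has cancelled in the second equation. The
departure from beta equilibrium, $\delta=\mu_p+\mu_e-\mu_n$, therefore
obeys
\[
\frac{n_n^2}{n}\frac{d\delta}{dr}
=-\frac{\gamma}{n_p}\,\frac{L}{4\pi r^2\mu_n}.
\]
It vanishes far away and grows inward. From eqs.~(\ref{gamma}) and
(\ref{T}),
\begin{equation}
\int_0^{\delta}\frac{n_n^2}{n}\,d\delta\le
\frac{4\sigma m^2T_1^2\Theta}{5\mu_n}\Big(\frac{r_L}{r}\Big)^{5/3}
=29\,\frac{\rm MeV}{{\rm fm}^3}\Big(\frac{r_L}{r}\Big)^{5/3}.
\label{delta}
\end{equation}

We can now show that the matter stays in the range (\ref{range}) at all
$r>r_L$. Suppose that, going inward, it first reaches the boundary of this
range at some $r>r_L$. By eq.~(\ref{T}), $T<T_1$ there. The edge
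$\mu_e=125$~MeV corresponds by eq.~(\ref{eos}) to $\delta=-84$~MeV, whereas
$\delta\ge0$. The edge $\mu_e=260$~MeV corresponds to $\delta=190$~MeV.
Since $n_n^2/n\ge0.174$~fm$^{-3}$, the left side of eq.~(\ref{delta}) would
exceed 33~MeV\,fm$^{-3}$ at that edge, which is impossible. So no boundary
is reached. If the variation of $n_n$ is kept in the integral,
eq.~(\ref{delta}) gives $\delta\lesssim105$~MeV. This leaves a margin of
more than $3T_1$ on both sides for the thermal shifts which we dropped.

It remains to check the neutrino losses. The direct Urca
emissivity\cite{Urca}, summed over electrons and muons, is at most
\[
3.8\times10^{42}\,\frac{\rm erg}{\rm cm^3\,s}\Big(\frac{T}{T_1}\Big)^6
\Big(1+\frac{1071z^2+315z^4+21z^6}{457}\Big),\qquad z=\frac{\delta}{\pi T}.
\]
Below 1~MeV the formulas of ref.\cite{SY} apply and give
$\kappa\gtrsim5\times10^5$~MeV$^2$. Beyond $r\simeq7r_L$ the temperature is
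thus below 1~MeV and falls at least as fast as $1/r$, so the emission there
is negligible. Between $r_L$ and $7r_L$ we use eq.~(\ref{T}) and
$\delta\le170\,{\rm MeV}\,(r_L/r)^{5/3}$. The four terms then integrate to
about
\[
4\pi r_L^3\,(6+6.5+3.5+0.7)\times3.8\times10^{42}\,
{\rm erg\,cm^{-3}s^{-1}}.
\]
This is 4\% of $L$ at $L=L_*$, and a smaller fraction at smaller $L$. The
same reactions can only reduce $\delta$.

There are now two possibilities. If $R\le r_L$, then $L\ge4\pi\Theta R$ by
the definition of $r_L$. If $R>r_L$, the Q-ball is in contact with matter
of neutron density at least $0.26$~fm$^{-3}$. Neutrons then hit its surface
with the flux
\[
\frac14n_n\langle v_n\rangle\ge\frac{3}{16}n_nv_F\ge
j=5.6\times10^{47}\,{\rm cm^{-2}s^{-1}},
\]
and the fraction $\eta$ of them is destroyed. Allowing also for $L>L_*$, we
conclude that
\begin{equation}
L\ge\min\left\{4\pi\Theta R,\ \ 4\pi\eta j\mu_nR^2,\ \ L_*\right\}.
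\label{L}
\end{equation}
The first term reaches $L_*$ at
\begin{equation}
R_*=\frac{L_*}{4\pi\Theta}=5.3\times10^{-7}\,{\rm cm}.
\label{Rstar}
\end{equation}
At this radius the second term equals $3.5\times10^{33}\eta$~erg/s. The
physics of the Q-ball surface is therefore irrelevant as long as
$\eta\ge10^{-6}$.

\paragraph{4.~Astrophysical implications.}
PSR J2144$-$3933 has a spin-down age of $3\times10^8$~yr. Its non-detection
by the Hubble Space Telescope limits its surface temperature to
$4.2\times10^4$~K\cite{Guillot}. According to ref.\cite{Kumar}, for a
blackbody spectrum this means a luminosity at infinity below
$1.25\times10^{27}$~erg/s. At such a luminosity neutrino cooling is
negligible and the star is in a steady state. The same reference gives the
central redshift factor $\sqrt{g_{00}}=0.64$--$0.68$ for $1.4M_\odot$
stars. Dividing the luminosity by $g_{00}$, one finds that the power
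released at the center is less than $L_*$. By eq.~(\ref{L}), any Q-ball
there has
\begin{equation}
R\lesssim5\times10^{-7}\,{\rm cm}\times
\max\left\{1,\ (10^{-6}/\eta)^{1/2}\right\}.
\label{main}
\end{equation}
This limit does not depend on the scalar potential or on the mechanism
which stops the growth. To apply it to dark matter we must check that the
pulsar has captured a Q-ball, and that the Q-ball has had time to grow.

For $\rho_{_{DM}}=0.3$~GeV/cm$^3$ and a halo velocity $v_\infty=10^{-3}$,
the cross section of the stellar core, including gravitational focusing, is
$10^{18}$~cm$^2$. About $10^{41}$~GeV of dark matter has crossed the core
during the life of the pulsar. A relic Q-ball (\ref{MR}) meets a column
density $\Sigma\sim3\times10^{20}$~g/cm$^2$ at the velocity
$v_{\rm esc}\simeq0.6$, and loses the energy $\Delta E$ given by
\[
\frac{\Delta E}{M_Q}\sim\frac{\pi R^2\Sigma v_{\rm esc}^2}{M_Q}
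\simeq6\left(\frac{1\,{\rm TeV}}{M_s}\right)^3
\left(\frac{10^{24}}{Q}\right)^{1/4}.
\]
Trapping was studied in refs.\cite{KSTT,Madsen,KN}. Ref.\cite{KN} requires
overdamped motion, which restricts it to $M_s\lesssim6$~TeV. However, as
for primordial black holes\cite{CPT}, it is enough that the orbit becomes
bound. This happens in a fraction $\sim\min\{1,2\Delta E/M_Qv_\infty^2\}$
of the crossings. For $M_s\le100$~TeV and $Q\le10^{38}$ one has
$\Delta E/M_Q\gtrsim2\times10^{-9}$, and at least $\sim10^4$ Q-balls are
captured. After $l$ crossings of a star of mass $M$ the orbital period is
about $2\pi G_NM(2l\Delta E/M_Q)^{-3/2}$, so they settle within decades.
For $M_s=1$~TeV the pulsar captures Q-balls with charges up to
$Q\sim10^{48}$.

Let $\eta\ge10^{-6}$. For $R<R_*$, eq.~(\ref{L}) implies that at least
$(L_*/\mu_n)(R/R_*)^2$ neutrons are absorbed per unit time, where
$L_*/\mu_n=1.7\times10^{30}$~s$^{-1}$. Below $5\times10^{-8}$~cm, where the
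fluid description is doubtful, we assume that a smaller absorber receives
no less per unit area. Denote by $Q_*$ the charge at the radius $R_*$. Both
eq.~(\ref{MR}) and eq.~(\ref{thin}) give $R/R_*\ge(Q/Q_*)^{1/3}$. Unless
its growth is stopped, the Q-ball thus reaches $R_*$ in a time less than
$3Q_*\mu_n/L_*$. This is shorter than the proper age at the center of the
pulsar, $2\times10^8$~yr, if
\begin{equation}
Q_*\lesssim3\times10^{45}.
\label{time}
\end{equation}

For the Q-balls (\ref{MR}) one has $Q_*=4(M_sR_*)^4$, and
eq.~(\ref{time}) holds for $M_s\lesssim6$~TeV. This value depends on the
true age of the pulsar only through its fourth root. Such Q-balls can be
the dark matter only if $R_{\max}\lesssim R_*$. If the growth is stopped by
baryon number violation, this requires
\begin{equation}
Q_{\max}\lesssim2\times10^{42}\left(\frac{M_s}{1\,{\rm TeV}}\right)^4 .
\label{Qmax}
\end{equation}
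If the radius is limited by the gravity mediated term instead, and $M_s$ is
a few TeV or less, it requires
\begin{equation}
m_{3/2}\gtrsim0.4\,{\rm keV}\left(\frac{0.03}{|K|}\right)^{1/2}.
\label{m32}
\end{equation}
These limits improve on eq.~(\ref{old}) by factors of $10^{14}$ and
$4\times10^3$. They improve on its 10~Gyr version by factors of $10^{10}$
and 400. At $M_s=1$~TeV, Q-balls which violate them can make up no more
than a fraction $\sim2\times10^{-19}(Q/10^{24})^{3/4}$ of the dark matter,
where $Q$ is the relic charge.

Q-balls which pass into the thin-wall regime (\ref{thin}) and keep growing
satisfy eq.~(\ref{time}) for
$M_s\lesssim100\,{\rm TeV}\,(\omega/10\,{\rm MeV})^{1/4}$. They are
excluded as dark matter in this range. This conclusion needs no pion cloud
model, and it extends to values of $M_s$ at which ref.\cite{KN} considered
capture inefficient.

Finally, consider the growth law $dQ/dt=\alpha Q^{1/2}$ of
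refs.\cite{KSTT,T}, with $M_s\lesssim6$~TeV and any $\eta$. After a time
$t$ it gives $Q\ge\alpha^2t^2/4$ and $dQ/dt\ge\alpha^2t/2$. If the latter
rate exceeded $L_*/\mu_n$ today, the charge would exceed $Q_*$. For
$R>R_*$, however, we have seen that neutrinos cannot hide the excess heat.
Hence
\begin{equation}
\alpha\lesssim2\times10^{7}\,{\rm s}^{-1},\qquad
t_s\simeq\frac{2\sqrt{10^{57}}}{\alpha}\gtrsim10^{5}\,{\rm Gyr},
\end{equation}
in place of $t_s>0.1$~Gyr. With the estimate\cite{T}
$\alpha=10^8\beta(M_s/1\,{\rm TeV})^{-5}$~s$^{-1}$, where $\beta/M_s^2$ is
the cross section of $qq\to\tilde q\tilde q$, this means
$M_s\gtrsim1.3\,\beta^{1/5}$~TeV. Dark matter Q-balls growing by this law
cannot have made any neutron star explode, and so cannot be the source of
gamma-ray bursts.

The numbers above rest on the approximations stated in sections 2 and 3.
The corrections to eq.~(\ref{kappa}) are the constants under the logarithms
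and terms of relative order $(\pi T/\mu_e)^2$. Against them stand the
factor of 2 in $\dot s$ and the omitted conduction by muons and neutrons.
Doubling $\sigma$ would require lowering $T_1$ by $2^{1/5}$, which raises
$R_*$ by a factor of 1.5. The mass of the pulsar is not known. We regard
$R_*$ as uncertain by a factor of about two, and eq.~(\ref{Qmax}) by an
order of magnitude. We have not treated cores of quark matter, or reactions
which release strangeness, and we have ignored convection, which should
increase $L$.

Q-ball dark matter is not ruled out altogether. The $A$-terms of order four
and six studied in ref.\cite{KN} stop the growth below the limit
(\ref{Qmax}), and Q-balls (\ref{MR}) with $M_s\gg10$~TeV are not shown to
reach $R_*$ in time. Since $R_*\propto L_*$, a tenfold deeper limit on the
luminosity of this pulsar would lower $Q_{\max}$ by four more orders of
magnitude, provided $\eta\gtrsim10^{-5}$.

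\end{document}
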